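\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{openproblem}[theorem]{Open Problem}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\newcommand{\presn}[2]{\langle#1\mid#2\rangle}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\renewcommand{\P}{\mathcal{P}}

\title{The length of presentations for transformation monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aird, Mitchell, and Whyte proved that any presentation for the symmetric group
$S_n$ extends to presentations for the symmetric inverse monoid $I_n$, the full
transformation monoid $T_n$, and the partial transformation monoid $PT_n$ with
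$3$, $4$, and $8$ non-$S_n$ relations, and that these numbers are least
possible. They asked whether the non-$S_n$ relations can always be given length
$O(n)$. We show that the answer depends on which generators may be added. If
there is no restriction, then it is yes: the numbers $3$, $4$, and $8$ can be
attained while everything added has total length $O(n)$, and this order is
optimal. For $I_n$, linear length is also possible without adding any
permutations. If only the usual idempotent generators may be added, then the
answer is no for all three monoids, since length of order $n^2$ may be required.
With these generators, polynomial length is always possible for $T_n$ and
$PT_n$, while the same statement for $I_n$ is equivalent to the conjecture that
$S_n$ has polynomial diameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Presentations for the full transformation monoid $T_n$, the symmetric inverse
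monoid $I_n$, and the partial transformation monoid $PT_n$ go back to
Aizenstat~\cite{Aiz}, Popova~\cite{Pop}, and Sutov~\cite{Sut}. Later ones were
given by East~\cite{East1,East2}, and the ranks of the relations needed to define
these monoids and their ideals were studied by Ru\v{s}kuc and Yayi~\cite{RY}.
The usual construction starts from a presentation for the group of units $S_n$
and adjoins one or two idempotents, together with a few relations. The least
possible number of these relations was recently determined by Aird, Mitchell,
and Whyte~\cite{AMW}. Our subject is their length.

Let $\eta$ be the identity map on $\{2,\ldots,n\}$, and let $\zeta\in T_n$ map
$2$ to $1$ and fix every other point. Throughout, $M$ is one of the three
monoids, and $E_M$ and $r_M$ are as follows:
\[
\begin{array}{c|ccc}
M & I_n & T_n & PT_n\\ \hline
E_M & \{\eta\} & \{\zeta\} & \{\zeta,\eta\}\\
r_M & 3 & 4 & 8
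\end{array}
\]
A generator or relation is \defn{singular} if it represents an element of
$M\setminus S_n$. The singular relations are the non-$S_n$ relations
of~\cite{AMW}.

\begin{theorem}[Aird, Mitchell, and Whyte {\cite[Theorems 1.4--1.6]{AMW}}]
\label{thm-AMW}
Let $n\geq7$. There is a set $\Sigma_M$ of $r_M$ equations with the following
properties. Each side of each equation is a product of at most seven elements of
$S_n\cup E_M$, at least one of which lies in $E_M$. If $\presn{A}{R}$ is any
monoid presentation for $S_n$, and the permutations in $\Sigma_M$ are written as
words over $A$, then $\presn{A,E_M}{R,\Sigma_M}$ defines $M$.

Moreover, no presentation for $M$ has fewer than $r_M$ singular relations.
\end{theorem}

For instance, the equations for $I_n$ are
\[
(2,3)\eta=\eta(2,3),\qquad (2,\ldots,n)\eta=\eta^2(2,\ldots,n),\qquad
(1,2)\eta(1,2)\eta(1,2)\eta(1,2)=\eta(1,2)\eta.
\]
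The length of such relations depends on $A$. It is $O(n)$ for the standard
generating sets. For arbitrary $A$, the evident bound comes from the diameter of
the Cayley graph of $S_n$. This diameter has long been conjectured to be
polynomial in $n$ (see~\cite{BS}), but the best known bound is
$\exp(O(\log^4n\log\log n))$, due to Helfgott and Seress~\cite{HS}. Open
Problem~1.7 of~\cite{AMW} asks whether, starting from an arbitrary presentation
for $S_n$, one can always present $I_n$, $T_n$, or $PT_n$ with non-$S_n$
relations of length $O(n)$.

The problem does not specify which generators may be added, and this turns out
to decide the answer. An \defn{extension} of a presentation $\P=\presn{A}{R}$
for $S_n$ to $M$ is a presentation $\presn{A,B}{R,S}$ for $M$ in which the
letters of $A$ represent the same permutations as in $\P$. Its \defn{added
length} is
\[
|B|+\sum_{(u,v)\in S}(|u|+|v|).
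\]
Thus every new generator and relation is counted, whether singular or not. All
implied constants in this paper are absolute. In particular, they do not depend
on $\P$.

Our first theorem strengthens Theorem~\ref{thm-AMW} by optimising the number of
singular relations and the length at the same time.

\begin{theorem}[\textbf{Arbitrary generators}]\label{thm-linear}
Let $n\geq7$, and let $M$ be $I_n$, $T_n$, or $PT_n$. Every presentation
$\presn{A}{R}$ for $S_n$ has an extension to $M$ of added length $O(n)$ with
exactly $r_M$ singular relations, each side of which has length at most seven.

Furthermore, if $A=\{(1,2),(2,3),\ldots,(n-1,n)\}$, then every extension to $M$
has added length at least $n-5$.
\end{theorem}

The extensions in Theorem~\ref{thm-linear} have $O(n)$ auxiliary generators,
which represent permutations. If we keep to the generators in
Theorem~\ref{thm-AMW}, then the problem has a negative answer, however many
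relations are allowed.

\begin{theorem}[\textbf{Idempotent generators}]\label{thm-lower}
There is a constant $c>0$ such that, for all sufficiently large $n$, there are
generating sets $A_1$ and $A_2$ for $S_n$, with $|A_1|=3$, having the following
properties. Let $M$ be $I_n$, $T_n$, or $PT_n$, and let $\presn{A,B}{R,S}$ be an
extension to $M$ of a presentation $\presn{A}{R}$ for $S_n$.
\begin{enumerate}[\rm(a)]
\item If $A=A_1$ and $B=E_M$, then $S$ contains a singular relation of length at
least $cn^2$.
\item If $A=A_2$ and $B$ consists of any $k$ idempotents, then $S$ contains a
singular relation of length at least $cn^2/k$. When $M=I_n$, the bound is
$cn^2$ for every $k$.
\end{enumerate}
\end{theorem}

Between these two settings lies a third, in which any singular generators may be
added, but the part of the presentation that defines $S_n$ must remain exactly
$\P$.

\begin{theorem}[\textbf{Singular generators}]\label{thm-singular}
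Let $n\geq7$. Every presentation for $S_n$ has an extension to $M$ in which all
new generators and relations are singular, and whose added length is $O(n)$ if
$M=I_n$, and $O(n^2)$ if $M=T_n$ or $PT_n$.
\end{theorem}

For $I_n$ this is again optimal, by the last part of Theorem~\ref{thm-linear}.
Finally, we obtain polynomial bounds with the least possible number of new
generators.

\begin{theorem}[\textbf{Fewest generators}]\label{thm-poly}
Let $n\geq7$, and let $\P=\presn{A}{R}$ be a presentation for $S_n$.
\begin{enumerate}[\rm(a)]
\item There is an extension of $\P$ to $M$ of added length $O(n^7\log n)$ whose
set of new generators is $\{\zeta\}$ if $M=T_n$, is $\{\zeta,\eta\}$ if
$M=PT_n$, and is $\{\eta\cdot(2,3)\}$ if $M=I_n$.
\item Let $\ell$ be the least added length of an extension of $\P$ to $I_n$
whose only new generator is $\eta$. Let $d$ be the diameter of the undirected
Cayley graph of $S_n$ with respect to $A$. Then
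\[
d\leq n(\ell+n^2)\qquad\text{and}\qquad \ell=O(dn\log n).
\]
\end{enumerate}
\end{theorem}

By (b), $\ell$ is bounded by a polynomial in $n$, uniformly in $\P$, if and only
if the conjecture on the diameter of $S_n$ is true. Part (a) shows that there is
no such obstacle for $T_n$ and $PT_n$. A different connection between that
conjecture and generating sets for $T_n$ is discussed in~\cite{GGGJV}.

The upper bounds rest on the observation that a transposition can be
characterised by short relations even when no short word represents it. For this
we adapt an idea of Guralnick, Kantor, Kassabov, and
Lubotzky~\cite[Section~3.1]{GKKL}. They adjoin a $3$-cycle to a $2$-transitive
group, use transitivity to reduce the relations among its conjugates to a
bounded number, and remove a surplus factor with one more relation. We apply the
idea to $S_n$ itself, with an arbitrary generating set, and control the length
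using Schreier generators.

Section~\ref{sec-prelim} collects notation and standard lemmas.
Section~\ref{sec-Sn} contains the result on the symmetric group that underlies
our constructions. Theorems~\ref{thm-linear}, \ref{thm-lower},
\ref{thm-singular}, and~\ref{thm-poly} are proved in Sections~\ref{sec-linear},
\ref{sec-lower}, \ref{sec-singular}, and~\ref{sec-poly}, respectively.

Two gaps remain. We have not determined the correct exponent in
Theorem~\ref{thm-poly}(a), which for $T_n$ and $PT_n$ lies between $2$ and $7$.
Nor do we know whether the quadratic bound in Theorem~\ref{thm-singular} is
sharp.

\begin{openproblem}
Does every presentation for $S_n$ have extensions to $T_n$ and $PT_n$ of added
length $O(n)$ in which all new generators are singular?
\end{openproblem}

\section{Preliminaries}\label{sec-prelim}

Let $\Omega=\{1,\ldots,n\}$. Maps act on the right and are composed from left to
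right. The \defn{rank} of $f\in PT_n$ is $|\im f|$. An element of rank $n-1$ is
either injective and undefined at exactly one point, or lies in $T_n$ and has
exactly one non-trivial kernel class, which has size two.

All presentations are finite monoid presentations, and the empty word is written
$1$. We often use the same symbol for a word and for the element it represents.
The rank of a word or relation is the rank of that element, and the length of a
relation $u=v$ is $|u|+|v|$. Two words represent the same element if and only if
they are joined by an \defn{elementary sequence}, each step of which replaces one
side of a relation by the other. A relation used in such a sequence has rank at
least that of the words in the sequence, and so does each of its letters.

Suppose that $\presn{A}{R}$ defines $S_n$, and that the relations $S$ are true
in $M$ for some interpretation of the letters $B$. In the monoid defined by
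$\presn{A,B}{R,S}$, the set $A$ generates a quotient of $S_n$ that maps onto
$S_n$. We identify this subgroup with $S_n$.

The first lemma is an application of Tietze transformations; compare
\cite[Lemma~2.1 and Corollary~2.2]{AMW}.

\begin{lemma}\label{lem-tietze}
Suppose that $\presn{X}{Q}$ defines a monoid, and that $X'\subseteq X$ generates
it. For each $x\in X\setminus X'$, choose a word over $X'$ representing $x$, and
substitute it for $x$ throughout $Q$. The resulting relations define the same
monoid on the generators $X'$.
\end{lemma}

We use Schreier's lemma in the following standard form.

\begin{lemma}\label{lem-schreier}
Let $K$ be a finite group generated by $Y$ and acting transitively on a set $V$,
and let $v_0\in V$. There are an ordering of $V$ beginning with $v_0$, and
elements $t_v\in K$ with $v_0t_v=v$ and $t_{v_0}=1$, such that every $v\neq v_0$
satisfies $t_v=t_uy$ for some earlier $u$ and some $y\in Y$. In particular, $t_v$
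is a product of fewer than $|V|$ elements of $Y$.

The \defn{Schreier generators} $t_uyt_{uy}^{-1}$, for $u\in V$ and $y\in Y$,
generate the stabiliser of $v_0$. More precisely, an element of the stabiliser
that is a product of $L$ elements of $Y\cup Y^{-1}$ is a product of $L$ Schreier
generators and their inverses.
\end{lemma}

\begin{lemma}[Babai~\cite{Bab86}]\label{lem-chain}
Every strictly increasing chain of subgroups of $S_n$ has length less than $2n$.
Consequently, every generating set for a subgroup of $S_n$ contains a generating
set with fewer than $2n$ elements.
\end{lemma}

Since our words contain no inverses, we need to compare directed and undirected
diameters. Bounds of this kind are due to Babai~\cite{Bab06} and
Skresanov~\cite{Skr}. We include a short proof, which uses the expansion
argument of Babai and Szegedy~\cite{BSz}.

\begin{lemma}\label{lem-positive}
Let $K$ be a non-trivial finite group, and let $Y\subseteq K$. If every element
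of $K$ is a product of at most $d$ elements of $Y\cup Y^{-1}$, then every
element is a product of $O(d\log|K|)$ elements of $Y$.
\end{lemma}
\begin{proof}
Let $U\subseteq K$ with $0<|U|\leq|K|/2$, and put $f(g)=|Ug\setminus U|$. Then
$f(gh)\leq f(g)+f(h)$ and $f(g^{-1})=f(g)$. The average of $|Ug\cap U|$ over
$g\in K$ is $|U|^2/|K|$, so $f(g)\geq|U|/2$ for some $g$. Hence
$f(y)\geq|U|/(2d)$ for some $y\in Y$.

It follows that the set $U_i$ of products of at most $i$ elements of $Y$ grows
by a factor of at least $1+1/(2d)$ at each step, until $|U_i|>|K|/2$. This
happens for some $i=O(d\log|K|)$. Then $U_i$ meets $gU_i^{-1}$ for every
$g\in K$, so $K=U_iU_i$.
\end{proof}

\section{Extending presentations for the symmetric group}\label{sec-Sn}

This section shows that any prescribed permutation can be made into a generator
at linear cost.

\begin{proposition}\label{prop-key}
Let $m\geq4$, let $\presn{Y}{Q}$ be a presentation for $S_m$, and let
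$F\subseteq S_m$. There is a presentation $\presn{Y,Z}{Q,Q'}$ for $S_m$, of
added length $O((|F|+1)m)$, in which every element of $F$ is represented by a
letter of $Z$.
\end{proposition}

If $w$ is a word in the generators of a presentation for a group, then adjoining
a letter $z$ and one of the relations $z=w$ or $zw=1$ does not change the monoid
defined. We call this \defn{naming} $w$ or $w^{-1}$, respectively.

\begin{lemma}\label{lem-pairs}
By naming elements, at a total added length of $O(m)$, we can arrange that:
\begin{enumerate}[\rm(a)]
\item a set $Y_2$ of fewer than $2m$ letters generates the pointwise stabiliser
of $\{1,2\}$;
\item for all distinct points $i,j$, there are words $u_{ij}$ and $\bar u_{ij}$
of length at most two that represent mutually inverse permutations, where
$u_{ij}$ maps $1$ to $i$ and $2$ to $j$. The words $u_{12}$ and $\bar u_{12}$
are empty.
\end{enumerate}
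\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem-schreier} to $Y$ and the action on $\{1,\ldots,m\}$, with
$v_0=1$. Name the elements $t_v$ with $v\neq1$ in order, and then name their
inverses. By Lemma~\ref{lem-chain}, some set $Y_1$ of fewer than $2m$ Schreier
generators generates the stabiliser of $1$. Name these as well. We have added
$O(m)$ relations, each of length at most four.

Repeat this with $Y_1$, the action on $\{2,\ldots,m\}$, and $v_0=2$. This gives
names for elements $t'_v$, for their inverses, and for a set $Y_2$ as in (a).
For (b), take $u_{ij}=t'_vt_i$, where $v=jt_i^{-1}$, and let $\bar u_{ij}$ be
the product of the names of $t_i^{-1}$ and $(t'_v)^{-1}$. Here $t_1$, $t'_2$,
and their inverses are written as the empty word.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
Start with the presentation from Lemma~\ref{lem-pairs}. Adjoin a letter $\tau$,
and write $\tau_{ij}$ for the word $\bar u_{ij}\tau u_{ij}$. This word has length
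at most five, and $\tau_{12}=\tau$. Choose $a\in Y$ representing an odd
permutation, and factorise that permutation as $(i_1,j_1)\cdots(i_s,j_s)$ with
$s<m$. Adjoin the relations
\begin{enumerate}[label=\rm(Q\arabic*)]
\item $y\tau=\tau y$ for all $y\in Y_2$;
\item $\tau_{21}=\tau$;
\item $\tau^2=1$,\quad $\tau_{12}\tau_{23}\tau_{12}=\tau_{13}$,\quad
$\tau_{12}\tau_{34}=\tau_{34}\tau_{12}$;
\item $a=\tau_{i_1j_1}\cdots\tau_{i_sj_s}$.
\end{enumerate}
These have total length $O(m)$, and they hold in $S_m$ when $\tau$ represents
$(1,2)$. Let $N$ be the monoid now defined. It is a group, in which the old
letters generate a copy of $S_m$. We show that $\tau$ equals the element $(1,2)$
of this copy, so that $N=S_m$.

By (Q1) and (Q2), $\tau$ commutes with $Y_2$ and with $u_{21}$. These generate
the setwise stabiliser of $\{1,2\}$. Hence, for $g\in S_m$, the conjugate
$g^{-1}\tau g$ depends only on the set $\{1,2\}g$. Therefore
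\begin{equation}\label{eq-conj}
\tau_{ij}=\tau_{ji}\qquad\text{and}\qquad
g^{-1}\tau_{ij}g=\tau_{ig,jg}\quad(g\in S_m).
\end{equation}
Conjugating (Q3) by elements of $S_m$ gives
\[
\tau_{ij}^2=1,\qquad \tau_{ij}\tau_{jk}\tau_{ij}=\tau_{ik},\qquad
\tau_{ij}\tau_{kl}=\tau_{kl}\tau_{ij}
\]
for all distinct $i,j,k,l$. In particular,
$\tau_{ij}\tau_{jk}\tau_{ij}=\tau_{ik}=\tau_{ki}=\tau_{jk}\tau_{ij}\tau_{jk}$, so
the elements $\tau_{i,i+1}$ satisfy the Coxeter relations for $S_m$. There is
thus a homomorphism $\phi:S_m\to N$ with $(i,i+1)\phi=\tau_{i,i+1}$. Induction on
$j-i$, using $(i,j)=(i,i+1)(i+1,j)(i,i+1)$, shows that $(i,j)\phi=\tau_{ij}$ for
all $i<j$. So \eqref{eq-conj} implies that
\begin{equation}\label{eq-equiv}
g^{-1}(x\phi)g=(g^{-1}xg)\phi\qquad(g,x\in S_m).
\end{equation}

The set $\{x\in S_m\mid x\phi=x\}$ is a subgroup of $S_m$. It is normal
by~\eqref{eq-equiv}, and it contains the odd permutation $a$ by (Q4). Hence it
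is the whole of $S_m$, and $\tau=(1,2)\phi=(1,2)$, as claimed.

Every transposition is now represented by a word of length at most five. So each
element of $F$ is represented by a word of length less than $5m$, and we finish
by naming these words.
\end{proof}

\section{Arbitrary generators}\label{sec-linear}

\subsection{A lower bound of $n-5$}

The argument below is related to the analysis of leading permutations
in~\cite{AMW}. We phrase it in terms of an action because $B$ may contain
permutations.

\begin{lemma}\label{lem-coxeter}
Let $n\geq7$, let $A=\{(1,2),\ldots,(n-1,n)\}$, and let $\presn{A,B}{R,S}$ be an
extension to $M$ of a presentation $\presn{A}{R}$ for $S_n$. Then at least $n-5$
letters of $A$ occur in $S$.
\end{lemma}
\begin{proof}
Let $A'$ consist of $(1,2)$, $(2,3)$, and the letters of $A$ that occur in $S$.
Put $K=\langle A'\rangle$. Some $b\in B$ has rank $n-1$. If $b$ is injective, let
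$H\leq S_n$ be the stabiliser of the point outside $\dom b$. Otherwise, let $H$
be the pointwise stabiliser of the non-trivial kernel class of $b$. It suffices
to show that $H\leq K$. For then $K$ has an orbit of size at least $n-2$, and so
the set $A'$ of transpositions has at least $n-3$ elements.

Suppose that $h\in H\setminus K$. Since $hb$ and $b$ have the same domain and
kernel, $hb=bg$ for some $g\in S_n$. At most two permutations fix $hb$ under left
multiplication, and $|K|\geq6$. So there is $k\in K$ with $khb\neq hb$.

Define a permutation $\theta$ of the set $M$ by $x\theta=kx$ for $x\in K$, and
$x\theta=x$ otherwise. Write $\rho_y$ for right multiplication by $y$ on $M$.
Then $\theta$ commutes with $\rho_a$ for every $a\in A'$. Let each $a\in A$ act
on $M$ as $\rho_a$, and let each $y\in B$ act as $\theta\rho_y\theta^{-1}$. The
relations $R$ hold for these maps. So do the relations $S$, because every letter
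$y$ occurring in $S$ acts as $\theta\rho_y\theta^{-1}$. We therefore have a right
action $*$ of the monoid $M$ on the set $M$.

Writing $g$ and $h$ as words over $A$, and using $1\in K$ and $h\notin K$, we
find that
\[
1*(hb)=h*b=hb\qquad\text{and}\qquad 1*(bg)=(kb)*g=kbg=khb.
\]
This contradicts $hb=bg$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm-linear}}

Let $F$ be the set of permutations occurring in $\Sigma_M$, so that $|F|=O(1)$.
By Proposition~\ref{prop-key}, $\presn{A}{R}$ can be enlarged, at an added length
of $O(n)$, to a presentation for $S_n$ in which each element of $F$ is a letter.
Apply Theorem~\ref{thm-AMW} to this presentation, writing each permutation in
$\Sigma_M$ as a single letter. The result defines $M$. Its singular relations are
exactly the $r_M$ relations in $\Sigma_M$, and each side of each has length at
most seven. The last assertion of the theorem follows from
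Lemma~\ref{lem-coxeter}.\qed

\section{Idempotent generators}\label{sec-lower}

We choose generating sets in which the even permutations are close to rotations
or to the identity, while the only odd permutation is close to a reflection. A
presentation for $M$ must contain a relation that changes parity. We show that
such a relation has to move most points a long way.

\subsection{A lower bound for one relation}

Given a metric $\delta$ on $\Omega$, and given $f\in PT_n$ and $g\in S_n$, put
\[
D(f,g)=\sum_{y\in\dom f}\delta(yf,yg).
\]

\begin{lemma}\label{lem-displace}
Let $\presn{A,B}{R,S}$ be an extension to $M$ of a presentation $\presn{A}{R}$
for $S_n$, where $B$ consists of idempotents. Let $\Lambda\leq S_n$ be a group of
isometries of $(\Omega,\delta)$, and let $\Lambda_0$ be a subgroup of index two.
Suppose that for each letter $x\in A\cup B$ of rank at least $n-2$ there is
$\bar x\in\Lambda$ such that
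\begin{enumerate}[\rm(i)]
\item $D(x,\bar x)\leq4$;
\item $\bar x\notin\Lambda_0$ if and only if $x$ is an odd permutation.
\end{enumerate}
Then there are a singular relation $u=v$ in $S$, a set $U$ of $n-2$ points, and
elements $\lambda\in\Lambda_0$ and $\mu\in\Lambda\setminus\Lambda_0$ such that
\[
4(|u|+|v|)\geq\sum_{y\in U}\delta(y\lambda,y\mu).
\]
\end{lemma}
\begin{proof}
The \emph{parity} of a word is the number of its letters that represent odd
permutations, taken modulo $2$. The parity of a word of rank $n$ is that of the
permutation it represents. So the two sides of a non-singular relation have the
same parity.

Let $f=\zeta$ if $\zeta\in M$, and otherwise let $f$ be the identity map on
$\{3,\ldots,n\}$. In both cases $(1,2)f=f$, so $f$ is represented by words of
both parities. An elementary sequence between two such words uses a relation
$u=v$ whose sides have different parities. This relation is singular, and so it
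belongs to $S$. It has rank at least $n-2$, as does each of its letters.

Choose a set $U\subseteq\dom u$ of $n-2$ points on which $u$ is injective. Write
$u=x_1\cdots x_L$, and put $u_j=x_1\cdots x_j$ and
$\bar u_j=\bar x_1\cdots\bar x_j$. Since $\bar x_j$ is an isometry, every
$y\in U$ satisfies
\[
\delta(yu_j,y\bar u_j)\leq
\delta(yu_{j-1}x_j,\,yu_{j-1}\bar x_j)+\delta(yu_{j-1},y\bar u_{j-1}).
\]
The points $yu_{j-1}$, for $y\in U$, are distinct elements of $\dom x_j$. Hence,
by (i), the first terms on the right sum to at most $4$. With $\bar u=\bar u_L$,
it follows that $\sum_{y\in U}\delta(yu,y\bar u)\leq4|u|$.

The word $v$ represents the same map as $u$, so the corresponding bound holds for
$v$ with the same set $U$. The triangle inequality gives
\[
\sum_{y\in U}\delta(y\bar u,y\bar v)\leq4(|u|+|v|).
\]
By (ii), exactly one of $\bar u$ and $\bar v$ lies in $\Lambda_0$.
\end{proof}

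\subsection{The proof of Theorem~\ref{thm-lower}}

Let $\rho\in S_n$ be the reflection $y\mapsto n+1-y$. Let $r$ be whichever of
$\rho$ and $\rho\cdot(1,n)$ is odd. Put $z=(1,2,\ldots,n)$ if $n$ is odd, and
$z=(2,3,\ldots,n)$ if $n$ is even. Define
\[
A_1=\{(1,2,3),\,z,\,r\},\qquad
A_2=\{(i,i+1,i+2)\mid 1\leq i\leq n-2\}\cup\{r\}.
\]
In each set, the elements other than $r$ are a standard generating set for the
alternating group. So both sets generate $S_n$.

\medskip
\noindent\textbf{(a)} Identify $\Omega$ with $\mathbb Z/n\mathbb Z$, and let
$\delta$ be the distance in the $n$-cycle. Let $\Lambda$ be the dihedral group,
and let $\Lambda_0$ be its subgroup of rotations. Take $\bar r=\rho$ and
$\bar z=(1,2,\ldots,n)$, and take $\bar x=1$ when $x$ is $(1,2,3)$, $\zeta$, or
$\eta$. Then $D(x,\bar x)$ is at most $2$ for $r$ and $z$, and it equals $4$,
$1$, and $0$ for the other three letters. So Lemma~\ref{lem-displace} applies.

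Write $y\lambda=y+i$ and $y\mu=j-y$. Then
$\delta(y\lambda,y\mu)=\delta(2y+i-j,0)$. At most $n/4+1$ residues lie at
distance less than $n/8$ from $0$, and each residue equals $2y+i-j$ for at most
two values of $y$. Hence at least $n/2-4$ points $y\in U$ satisfy
$\delta(y\lambda,y\mu)\geq n/8$. Therefore
\[
|u|+|v|\geq\frac{n}{32}\Bigl(\frac n2-4\Bigr).
\]

\medskip
\noindent\textbf{(b)} Form a graph on $\Omega$ from the path $1,2,\ldots,n$ by
adding the following \emph{extra} edges:
\begin{itemize}
\item the edge $\{1,n\}$;
\item the edges $\{y,yb\}$ and $\{y\rho,yb\rho\}$, for every $b\in B$ of rank at
least $n-2$ and every $y\in\dom b$ with $yb\neq y$.
\end{itemize}
Let $s$ be the number of endpoints of extra edges. An idempotent fixes its image
pointwise, so each such $b$ moves at most two points, and $s\leq8k+2$. The
idempotents of $I_n$ move no points, so $s=2$ when $M=I_n$.

Let $\delta$ be the distance in this graph. Then $\Lambda=\{1,\rho\}$ is a group
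of isometries. Lemma~\ref{lem-displace} applies with $\Lambda_0=\{1\}$, with
$\bar r=\rho$, and with $\bar x=1$ for every other letter. Thus $\lambda=1$ and
$\mu=\rho$.

Put $t=n/(6(s+1))$, and suppose that $0<\delta(y,y\rho)<t$. Then $t>1$. Consider
a shortest path from $y$ to $y\rho$. If it uses no extra edge, then
$|y-(n+1)/2|<t$. Otherwise $|y-p|<t$, where $p$ is the point at which it first
enters an extra edge. So $y$ lies in one of $s+1$ open intervals of length $2t$,
each containing at most $2t+1<3t$ integers. There are therefore at most $n/2$
such points $y$. Since $\rho$ fixes at most one point, at least $n/2-3$ points
$y\in U$ satisfy $\delta(y,y\rho)\geq t$. Hence
\[
|u|+|v|\geq\frac{n}{24(s+1)}\Bigl(\frac n2-3\Bigr).
\]
As $s+1\leq11k$, and $s+1=3$ when $M=I_n$, the theorem follows.\qed

\section{Singular generators}\label{sec-singular}

In this section no permutations may be added as generators. We instead apply
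Proposition~\ref{prop-key} inside a subgroup of $M$ whose identity is $\eta$ or
$\zeta$. Fix $n\geq7$ and a presentation $\presn{A}{R}$ for $S_n$.

\subsection{Naming elements of rank $n-1$}

\begin{lemma}\label{lem-gadget}
Let $e\in E_M$ and $F\subseteq S_n$. Put $m=n$ if $e=\eta$, and $m=n(n-1)$ if
$e=\zeta$. There are a set $B_e$ of letters, containing $e$ and representing
elements of rank $n-1$, and a set $S_e$ of singular relations that are true in
$M$, with the following properties. The added length of $\presn{A,B_e}{R,S_e}$
is $O(m+|F|n)$, and in the monoid $N$ that it defines:
\begin{enumerate}[\rm(a)]
\item $e^2=e$;
\item every letter of $B_e$ equals $geg'$ for some $g,g'\in S_n$;
\item for every $g\in F$, each of $eg$ and $ge$ equals a letter of $B_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $e=\eta$, let $V=\Omega$ and $v_0=1$. If $e=\zeta$, let $V$ be the set of
ordered pairs of distinct points, and let $v_0$ be the pair $(1,2)$. Then
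$|V|=m$. The stabiliser $H$ of $v_0$ in $S_n$ is isomorphic to $S_{n-1}$ or
$S_{n-2}$, and it commutes with $e$ in $M$. Choose elements $t_v$ as in
Lemma~\ref{lem-schreier}, using the generators $A$. We list the letters and
relations in four steps. All deductions take place in the final monoid $N$.

\medskip
\noindent\textbf{Step 1.} Introduce $e$ with the relation $e^2=e$, and let
$x_{v_0}$, $y_{v_0}$, and $e_{v_0}$ all denote $e$. For each $v\neq v_0$, take
the factorisation $t_v=t_ua$ from Lemma~\ref{lem-schreier}. Introduce letters
$x_v,y_v,e_v$ and relations
\[
x_v=x_ua,\qquad ay_v=y_u,\qquad ae_v=e_ua.
\]
Since $a$ is a unit, induction along the ordering of $V$ gives
\[
x_v=et_v,\qquad y_v=t_v^{-1}e,\qquad e_v=t_v^{-1}et_v\qquad(v\in V).
\]

\medskip
\noindent\textbf{Step 2.} By Lemma~\ref{lem-chain}, there is a set $Y$ of fewer
than $2n$ Schreier generators that generates $H$. For each $h=t_uat_{ua}^{-1}$ in
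$Y$, introduce a letter $z_h$ and relations
\[
ae_{ua}=e_ua,\qquad z_h=x_uay_{ua}.
\]
By Step 1, the first relation says that $he=eh$, and the second then says that
$z_h=ehe=eh$. Thus $e$ commutes with all of $H$. So $\psi:h\mapsto eh$ is a
homomorphism from $H$ to the monoid $eNe$, whose identity is $e$.

\medskip
\noindent\textbf{Step 3.} Write each $g\in F\cup F^{-1}$ as $g=h_gt_{v_0g}$ with
$h_g\in H$. Let $F'$ consist of the elements $h_g$ and their inverses. Choose any
presentation $\presn{Y}{Q}$ for $H$, and apply Proposition~\ref{prop-key} to it
and to $F'$. This gives a presentation $\presn{Y,Z}{Q,Q'}$ for $H$ of added
length $O((|F|+1)n)$.

Introduce the letters $Z$, with relations $ez=z$ and $ze=z$ for each $z\in Z$.
Introduce also the relations $Q'$, after replacing each $h\in Y$ by $z_h$ and
each empty side by $e$. We do not introduce $Q$. These relations already hold
for the elements $z_h$ of $eNe$, because $\psi$ is a homomorphism.

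The letters $z_h$ and $Z$ now lie in $eNe$ and satisfy both $Q$ and $Q'$ there.
They therefore determine a homomorphism $H\to eNe$. It agrees with $\psi$ on $Y$,
so it equals $\psi$. Hence a letter of $Z$ that represents $h\in H$ equals $eh$
in $N$. In particular, $eh$ equals a letter for every $h\in F'$.

\medskip
\noindent\textbf{Step 4.} For $g\in F$ we have
\[
eg=(eh_g)\,x_{v_0g}\qquad\text{and}\qquad
ge=y_{v_0g^{-1}}\,\bigl(e\,h_{g^{-1}}^{-1}\bigr).
\]
By Step 3, each right-hand side is a product of two letters. Introduce a new
letter for each product, with a relation equating the letter and the product.

\medskip
Each letter has been shown to equal some $geg'$. If it is interpreted as that
element of $M$, then all of the relations are true and singular. Step 1 adds
length $O(m)$, and Steps 2--4 add length $O((|F|+1)n)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm-singular}}

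Each side of an equation in $\Sigma_M$ can be written as
\begin{equation}\label{eq-side}
g_0e_1g_1e_2g_2\cdots e_jg_j\qquad(1\leq j\leq7,\ e_i\in E_M,\ g_i\in S_n).
\end{equation}
Let $F$ consist of $(2,3)$ and all the permutations $g_i$ that arise, so that
$|F|=O(1)$. Adjoin to $\presn{A}{R}$ the letters $B_e$ and relations $S_e$ of
Lemma~\ref{lem-gadget} for each $e\in E_M$, using disjoint alphabets. Write
$[ge]$ and $[eg]$ for the letters in part (c) of that lemma. Finally, adjoin the
equations of $\Sigma_M$, with each side~\eqref{eq-side} replaced by the word
\[
[g_0e_1][e_1g_1][e_2g_2]\cdots[e_jg_j].
\]
All new generators and relations are singular. The added length is $O(n)$ for
$I_n$, and $O(n^2)$ for $T_n$ and $PT_n$.

Let $N$ be the monoid defined. All of the relations are true in $M$, so $N$ maps
onto $M$. By Lemma~\ref{lem-gadget}(b), $N$ is generated by $A\cup E_M$. By parts
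(a) and (c), these generators satisfy $\Sigma_M$ as well as $R$. So $N$ is a
quotient of the finite monoid $M$, by Theorem~\ref{thm-AMW}. The map $N\to M$ is
therefore an isomorphism.\qed

\section{Fewest generators}\label{sec-poly}

Fix $n\geq7$ and a presentation $\presn{A}{R}$ for $S_n$. Let $B$ be the set of
new generators specified in Theorem~\ref{thm-poly}(a). We shall eliminate the
auxiliary letters of Section~\ref{sec-singular} by writing them as short words
over $A\cup B$.

\subsection{Short words for elements of rank $n-1$}

Each of $\zeta$ and $\eta\cdot(2,3)$ agrees with a transposition on $n-1$ points.
This allows us to use the familiar fact that generating sets containing a
transposition have polynomial diameter.

\begin{lemma}\label{lem-words}
Let $e=\zeta$ and $p=2$, or let $e=\eta\cdot(2,3)$ and $p=1$. Put
$X=\Omega\setminus\{p\}$. Every permutation of $X$ is the restriction to $X$ of a
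word of length $O(n^5\log n)$ over $A\cup\{e\}$.
\end{lemma}
\begin{proof}
Identify the symmetric group on $X$ with the stabiliser $K$ of $p$ in $S_n$. Let
$Y$ be the set of permutations of $X$ that are restrictions of words of length at
most $2n$ over $A\cup\{e\}$. Write $\|g\|$ for the length of $g\in K$ with
respect to $Y\cup Y^{-1}$.

Apply Lemma~\ref{lem-schreier} to $A$ and $\Omega$, with $v_0=p$. For each point
$i$, choose also a word $s_i\in A^*$ of length less than $n$ that maps $i$ to
$p$. For $a\in A$, both bracketed factors in
\[
t_iat_{ia}^{-1}=(t_ias_{ia})(t_{ia}s_{ia})^{-1}
\]
belong to $Y$. Hence $Y$ generates $K$, and
\begin{equation}\label{eq-rewrite}
\|g\|\leq2L\quad\text{whenever $g\in K$ is a product of $L$ elements of }
A\cup A^{-1}.
\end{equation}
We claim that $\|(i,j)\|=O(n^2)$ for all distinct $i,j\in X$.

Suppose first that $e=\eta\cdot(2,3)$. Then $(2,3)\in Y$. The group $K$ is
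transitive on the fewer than $n^2$ ordered pairs of distinct points of $X$. So
$(i,j)$ is a conjugate of $(2,3)$ by a product of fewer than $n^2$ elements of
$Y$, and the claim follows.

Suppose now that $e=\zeta$, and put $\sigma=(1,2)$. The permutation $t_1$ maps
$X$ onto $\Omega\setminus\{1\}$, where $\zeta$ agrees with $\sigma$. So
$t_1\sigma\in Y$. If $w$ maps $2$ to $1$ and is a product of $L$ elements of
$A\cup A^{-1}$, then $w\sigma=(wt_1^{-1})(t_1\sigma)$, and \eqref{eq-rewrite}
gives
\begin{equation}\label{eq-slide}
\|w\sigma\|\leq2(L+n)+1.
\end{equation}
Choose words $w_1,w_2,w_3\in A^*$, each of length less than $n^2$, that map the
ordered pairs $(2,i)$, $(i,j)$, and $(j,2)$, respectively, to the ordered pair
$(1,2)$. Then, as permutations,
\[
(i,j)=(2,i)(i,j)(j,2)
=(w_1\sigma)\,(w_1^{-1}w_2\sigma)\,(w_2^{-1}w_3\sigma)\,w_3^{-1}.
\]
Each of $w_1$, $w_1^{-1}w_2$, and $w_2^{-1}w_3$ maps $2$ to $1$, and
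$w_3^{-1}\in K$. The claim follows from~\eqref{eq-rewrite} and~\eqref{eq-slide}.

In both cases we conclude that $\|g\|=O(n^3)$ for all $g\in K$. By
Lemma~\ref{lem-positive}, every $g\in K$ is a product of $O(n^4\log n)$ elements
of $Y$. Concatenating the corresponding words proves the lemma.
\end{proof}

\begin{corollary}\label{cor-words}
Every $f\in M$ of rank $n-1$ is represented by a word of length $O(n^5\log n)$
over $A\cup B$.
\end{corollary}
\begin{proof}
Suppose first that $f\in T_n$ or that $M=I_n$. Take $e=\zeta$ or
$e=\eta\cdot(2,3)$, respectively, and let $p$ and $X$ be as in
Lemma~\ref{lem-words}. There is a word $g\in A^*$ of length less than $n^2$ such
that $ge$ has the same domain and kernel as $f$. There is also a word
$g'\in A^*$ of length less than $n$ that maps $p$ to the point outside $\im f$.
Since $\im(ge)=X$ and $Xg'=\im f$, we have $f=gekg'$ for some permutation $k$ of
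$X$. Now apply Lemma~\ref{lem-words} to $k$.

It remains to consider $M=PT_n$ with $f$ injective. Choose $g\in A^*$ of length
less than $n$ that maps the point outside $\dom f$ to $1$. Let $f'\in T_n$ agree
with $g^{-1}f$ on $\{2,\ldots,n\}$ and satisfy $1f'=2f'$. Then $f=g\eta f'$, and
the first case applies to $f'$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm-poly}}

\noindent\textbf{(a)} The extension constructed in Section~\ref{sec-singular} has
added length $O(n^2)$, and all of its new letters have rank $n-1$. These letters
include $E_M$. When $M=I_n$, they include a letter for $\eta\cdot(2,3)$, because
$(2,3)\in F$. Use Lemma~\ref{lem-tietze} to eliminate every new letter outside
$B$, substituting the words given by Corollary~\ref{cor-words}. The relations $R$
are unchanged, and the added length becomes $O(n^7\log n)$.

\medskip
\noindent\textbf{(b)} By Lemma~\ref{lem-positive}, every permutation is
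represented by a word of length $O(dn\log n)$ over $A$. So Theorem~\ref{thm-AMW}
gives $\ell=O(dn\log n)$.

For the other inequality, let $\presn{A,\eta}{R,S}$ be an extension to $I_n$ of
added length $\ell$. For a word $w$, let $\hat w\in S_n$ be the permutation
obtained by deleting every $\eta$ from $w$. Since $\eta$ is a restriction of the
identity, $w$ represents a restriction of $\hat w$.

The products $(1,2)\eta(1,2)\eta$ and $\eta(1,2)\eta$ are equal in $I_n$ and have
rank $n-2$. Deleting $\eta$ from them gives the different permutations $1$ and
$(1,2)$. So an elementary sequence between the corresponding words uses a
relation $u=v$ of rank at least $n-2$ with $\hat u\neq\hat v$. This relation
belongs to $S$. The permutations $\hat u$ and $\hat v$ agree on at least $n-2$
points. Hence $\hat u\hat v^{-1}$ is a transposition, of length at most $\ell$
with respect to $A\cup A^{-1}$.

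Every transposition is a conjugate of this one by a word of length less than
$\binom n2$, and so has length at most $\ell+n^2$. Every permutation is a product
of fewer than $n$ transpositions, and therefore $d\leq n(\ell+n^2)$.\qed

\end{document}
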